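\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Immersing $C^2$ Metrics in Pseudo-Euclidean Spaces:\\ A Lower Bound on the Number of Timelike Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
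\maketitle

\begin{abstract}
Let $g$ be a pseudo-Riemannian metric on an $n$-dimensional manifold. Let $q(g)$ be the least number of timelike dimensions of a pseudo-Euclidean space into which some open part of the manifold has a $C^{1,1}$ isometric immersion; the number of spacelike dimensions is unrestricted. If $g$ is of class $C^3$, Nash's theorem shows that $q(g)$ is the index of $g$. We prove that a generic metric of class $C^2$, of any signature, has $q(g)\ge n-1$. Consequently, the Lorentzian embedding theorems of Clarke and of M\"uller and S\'anchez fail in class $C^2$: there is a globally hyperbolic four-dimensional $C^2$ spacetime no open part of which has such an immersion into a space with one or two timelike dimensions. A corresponding result holds for conformal immersions.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 53C42, Secondary: 53C50, 53B30, 26B25

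\smallskip
\noindent\emph{Key words and phrases.} Gauss equation, isometric immersion, Minkowski space, Nash embedding theorem, rank-one convexity, support function

\section{Introduction}

For $N\in\N\cup\{\infty\}$ and an integer $q\ge0$, the \emph{pseudo-Euclidean space} $\R^{N,q}$ is $\R^N\oplus\R^q$ with the bilinear form
\[
\ip{(y,t)}{(y',t')}:=y\cdot y'-t\cdot t'.
\]
Here $\R^\infty$ means the Hilbert space $\ell^2$. By a \emph{metric} on a smooth manifold of dimension $n\ge2$ we mean a field $g$ of non-degenerate symmetric bilinear forms with a constant number $\ind g$ of negative squares. A $C^1$ map $f$ into $\R^{N,q}$ \emph{induces} $g$, or is an \emph{isometric immersion}, if in local coordinates
\begin{equation}\label{iso}
\ip{\partial_if}{\partial_jf}=g_{ij}\qquad(1\le i,j\le n).
\end{equation}
The map is of class $C^{1,1}$ if its differential is locally Lipschitz, as it is for every $C^2$ map. We write $q(g)$ for the least $q$ such that, for some $N$, some non-empty open set has a $C^{1,1}$ isometric immersion into $\R^{N,q}$.

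Locally, $g$ becomes Riemannian after adding $\ind g$ squares of differentials of linear functions. Therefore the embedding theorem of Nash \cite{Nash} for $C^3$ metrics, and its extension by Jacobowitz \cite{Jac}, give
\begin{equation}\label{classical}
q(g)=\ind g\qquad\text{if } g\in C^{2,\alpha},\ \alpha>0.
\end{equation}
There are global versions for metrics of class $C^k$, $k\ge3$. Clarke \cite{Cla} embedded every Lorentzian manifold in some $\R^{N,2}$. M\"uller and S\'anchez \cite{MS} embedded every globally hyperbolic one in a Minkowski space $\R^{N,1}$. These theorems leave open the borderline class $C^2$, the usual setting for continuous curvature; see \cite{DL} and \cite{Gro} for background on the regularity problem.

If many timelike dimensions are allowed, the class $C^2$ presents no local difficulty. Indeed,
\begin{equation}\label{formula}
g=\sum_j d\Bigl(\sum_i g_{ij}x_i\Bigr)\,dx_j-\frac12\sum_{i,j}dg_{ij}\,d(x_ix_j),
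\end{equation}
and each product of two differentials is a difference of two squares. So $q(g)\le n(n+3)/2$ for every $C^2$ metric; compare \cite[Section~2]{Pet}. The problem is whether the few timelike dimensions of the classical theorems still suffice. We show that they do not. The word \emph{generic} refers to a residual, hence dense, set in the Whitney $C^2$ topology.

\begin{theorem}\label{main}
On a smooth manifold of dimension $n\ge2$, a generic $C^2$ metric $g$ of any given index satisfies
\[
q(g)\ge n-1 .
\]
\end{theorem}

For spacetimes this has the following consequence.

\begin{theorem}\label{spacetime}
Let $n\ge3$. Arbitrarily $C^2$-close to the Minkowski metric on $\R^n$ there is a globally hyperbolic $C^2$ metric for which no non-empty open set has a $C^{1,1}$ isometric immersion into a Minkowski space, or into any smooth Lorentzian manifold. If $n\ge4$, the same holds for smooth targets of index two.
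\end{theorem}

An immersion is \emph{conformal} if it induces $\mu g$ for a positive function $\mu$.

\begin{corollary}\label{conformal}
For a generic $C^2$ metric in dimension $n\ge3$, no non-empty open set has a $C^{1,1}$ conformal immersion into $\R^{N,q}$ with $q\le n-3$.
\end{corollary}

Let us compare these statements with earlier obstructions, which concern definite targets. K\"all\'en \cite{Kal} showed that, for $0<\beta<2$, a generic Riemannian metric of class $C^\beta$ has no Euclidean isometric embedding of class $C^\alpha$ with $\alpha>1+\beta/2$. The closest work is that of Cheng \cite{Che}. He constructed smooth complete metrics with bounded curvature and positive injectivity radius that have no Euclidean isometric immersion of bounded mean curvature. His construction controls the curvature rather than the $C^2$ norm of the metric. It rests on an obstruction for sums of Jacobians due to Tak\'a\v{c} \cite{Tak}, which extends those of Burago and Kleiner \cite{BK} and McMullen \cite{McM}.

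Theorem~\ref{main} also excludes Euclidean targets, but our subject is the indefinite case. There the squared length of a second derivative is not a convex function. Moreover, the timelike components can cancel the oscillations of the spacelike ones, as they do in \eqref{formula}. The main step of our proof shows that $n-2$ timelike components cannot respond to all oscillations of the metric.

We borrow three ideas. Forcing a derivative to grow by nested oscillations comes from \cite{BK} and \cite{McM}. Laminates and rank-one convex functions are standard tools; see \cite{MSv} and \cite{KK}. The use of maximal directional derivatives to control the remaining ones goes back to the differentiability theory of Preiss \cite{Pre}; see \cite{PS} for vector-valued maps.

Theorem~\ref{main} is deduced from a statement that rules out a priori estimates even for smooth metrics. For an open cube $D\subset\R^n$, let $[f]$ be the least $R$ such that $\nabla f=(\partial_1f,\ldots,\partial_nf)$ is bounded by $R$ and $R$-Lipschitz on $\overline D$, in the positive definite norm. Let $\Sy$ be the space of symmetric $n\times n$ matrices. We use \eqref{iso} also for degenerate $g$.

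\begin{theorem}\label{local}
Let $g_0\in C^2(\overline D,\Sy)$ and $R,\rho>0$. Then there is $\gamma\in C^\infty_c(D,\Sy)$ with $\|\gamma\|_{C^2}<\rho$ such that $g_0+\gamma$ is not induced by any map $f:\overline D\to\R^{\infty,n-2}$ with $[f]\le R$.
\end{theorem}

Section~\ref{prelim} collects facts about Lipschitz maps. In Section~\ref{osc} we study how isometric maps react to oscillations of the metric, and record the outcome in a family of finite-dimensional compact sets. Section~\ref{proofs} shows that this family cannot exist and derives the results above.

\section{Preliminaries on Lipschitz maps}\label{prelim}

From now on $q:=n-2$ and $V:=\R^{\infty,q}$. We write $\|\cdot\|$ for the Hilbert norm of $\ell^2\oplus\R^q$, so that $|\ip{y}{y'}|\le\|y\|\,\|y'\|$ on $V$. The $\R^q$-component of a map $f$ into $V$ is denoted by $t=(t^1,\ldots,t^q)$. The standard basis of $\R^n$ is $e_1,\ldots,e_n$, and $\partial_w$ is the derivative along $w\in\R^n$. For a vector $\xi$ we put $\xi^2:=\xi\xi^{\mathsf T}$. Symmetric matrices are also viewed as bilinear forms. Spaces of tensors carry Euclidean norms, and $\|\gamma\|_{C^2}$ is the largest of the suprema of $|\gamma|$, $|\nabla\gamma|$ and $|\nabla^2\gamma|$.

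We use Rademacher's theorem: a locally Lipschitz map from an open subset of a Euclidean space to a separable Hilbert space is differentiable almost everywhere, and its derivatives are its weak derivatives.

\begin{lemma}\label{compact}
For every $R>0$ there is a compact set $\cC\subset C^1(\overline D,V)$ of maps with $[f]\le R$ such that every field induced by a map with $[f]\le R$ is induced by a member of $\cC$.
\end{lemma}

\begin{proof}
Let $x^1,x^2,\ldots$ be dense in $\overline D$, and let $r_j$ be the largest distance from a point of $\overline D$ to $\{x^1,\ldots,x^j\}$. Since $r_j\to0$, the set
\[
K:=\bigl\{(y,t)\in V:\ \|(y,t)\|\le R,\ \dist(y,\R^{nj})\le Rr_j\text{ for all }j\bigr\}
\]
is compact. Let $\cC$ consist of the maps with $[f]\le R$ and $f(x^1)=0$ whose first partial derivatives take values in $K$. It is compact by the Arzel\`a--Ascoli theorem.

Let $f=(y,t)$ satisfy $[f]\le R$. After a translation, $f(x^1)=0$. The closed span of the vectors $\partial_iy(x^j)$ then contains the image of $y$. The Gram--Schmidt process gives a linear isometry of this span into $\ell^2$ that sends each $\partial_iy(x^j)$ into $\R^{nj}$. Composing $y$ with it, we obtain a member of $\cC$ that induces the same field.
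\end{proof}

The next lemma is the Gauss equation in coordinates.

\begin{lemma}\label{gauss}
Let $b$ be a bounded symmetric bilinear form on $V$, let $f:D\to V$ be of class $C^{1,1}$, and put $g_{ij}:=b(\partial_if,\partial_jf)$. Then, for $e,w\in\R^n$, in the sense of distributions,
\begin{equation}\label{gausseq}
\begin{split}
&b(\partial_e^2f,\partial_w^2f)-b(\partial_e\partial_wf,\partial_e\partial_wf)\\
&\qquad=\partial_e\partial_w\,g(e,w)-\tfrac12\partial_e^2\,g(w,w)-\tfrac12\partial_w^2\,g(e,e).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For smooth $f$, expand the right-hand side; the third derivatives cancel. In general, mollify $f$. The first derivatives converge locally uniformly and the second ones in $L^2_{\rm loc}$.
\end{proof}

Derivatives tangent to a fine family of strips have asymptotically the same averages on the strips as on the whole domain. Here and later, $k$ may tend to infinity along a subsequence of $\N$.

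\begin{lemma}\label{strips}
Let $Y_k$ be uniformly Lipschitz maps from $D$ to a separable Hilbert space, converging uniformly to $Y$. Let $\xi\in\R^n\setminus\{0\}$, let $\omega$ be a bounded measurable $1$-periodic function with mean $\bar\omega$, and put $\omega_k(x):=\omega(k\,\xi\cdot x)$.
\begin{enumerate}[I.]
\item If $\tau\perp\xi$, then $\omega_k\,\partial_\tau Y_k\to\bar\omega\,\partial_\tau Y$ weakly in $L^2$.
\item Assume that $\omega$ takes values in $\{0,1\}$ and $\bar\omega>0$. Let $\Omega\subseteq D$ be non-empty and open, and let $\Omega_k\subseteq\Omega\cap\{\omega_k=1\}$ be measurable sets whose complements in $\Omega\cap\{\omega_k=1\}$ have measure tending to zero. Then, for $\tau_0,\ldots,\tau_m\perp\xi$ and every continuous convex function $\Phi$,
\[
\liminf_k\ \esssup_{\Omega_k}\Phi(\partial_{\tau_0}Y_k,\ldots,\partial_{\tau_m}Y_k)\ \ge\ \esssup_{\Omega}\Phi(\partial_{\tau_0}Y,\ldots,\partial_{\tau_m}Y).
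\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\omega_k$ is constant on lines parallel to $\tau$ and tends weakly to $\bar\omega$. For $\eta\in C_c^\infty(D)$, integration by parts along these lines gives
\[
\int\eta\,\omega_k\,\partial_\tau Y_k=-\int\partial_\tau\eta\ \omega_kY_k\ \longrightarrow\ -\bar\omega\int\partial_\tau\eta\ Y=\bar\omega\int\eta\,\partial_\tau Y .
\]
As the sequence in Part~I is bounded, Part~I follows.

Now let $\eta\in C_c^\infty(\Omega)$ be non-negative with $\int\eta=1$. Then $\int_{\Omega_k}\eta\to\bar\omega$, and the average of $\partial_{\tau_i}Y_k$ over $\Omega_k$ with weight $\eta$ tends to $\int\eta\,\partial_{\tau_i}Y$. By Jensen's inequality, the lower limit in Part~II is at least
$\Phi\bigl(\int\eta\,\partial_{\tau_0}Y,\ldots,\int\eta\,\partial_{\tau_m}Y\bigr)$.
It remains to let $\eta$ concentrate at a Lebesgue point of $\nabla Y$.
\end{proof}

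For $\omega=1$ the lemma reduces to ordinary weak convergence and lower semicontinuity.

\section{Oscillation results}\label{osc}

In this section we assume that Theorem~\ref{local} fails for some $D,g_0,R,\rho$. Let $\Gamma$ be the set of all $\gamma\in C_c^\infty(D,\Sy)$ with $\|\gamma\|_{C^2}<\rho$. By Lemma~\ref{compact},
\[
S(\gamma):=\{f\in\cC:\ f\text{ induces }g_0+\gamma\}
\]
is non-empty for every $\gamma\in\Gamma$. For $f\in S(\gamma)$ we put $g:=g_0+\gamma$ and $Y_f:=(\nabla f,\nabla g)$. All the maps $Y_f$ have a common Lipschitz constant $L\ge1$.

We attach to $f$ the \emph{state} $z_f:=(T,s,\theta)$, defined almost everywhere by
\begin{gather*}
T:=\ip{\partial_2^2f}{\partial_2^2f}+\partial_2^2g_{22},\qquad s:=\sum_{j=1}^q\partial_2\partial_{j+2}t^j,\\
\theta=(\theta_1,\theta_2):=(\partial_2\partial_1t,\ \partial_2^2t)\in\R^q\times\R^q .
\end{gather*}
All states take their values in a fixed compact set $Z\subset\R^{2+2q}$. For $u=(u_1,u_2)$ and $c=(c_1,c_2)$ in $\R^q\times\R^q$, and for $\lambda>0$, consider the following functions on $Z$:
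\begin{align*}
\Lambda_u&:=s-u\cdot\theta, & F^-&:=\lambda\Lambda_u+T+|\theta_2-c_2|^2,\\
F^0&:=\lambda\Lambda_u+T+2|\theta_2|^2, & F^+&:=\lambda\Lambda_u+T+4|\theta-c|^2 .
\end{align*}
The only non-convex term of $T$ is $-|\theta_2|^2$. Hence
\begin{equation}\label{convex}
F^0(z_f)\text{ and }F^\pm(z_f)\text{ are continuous convex functions of }\partial_2Y_f .
\end{equation}
Finally, define a linear map $\iota_u:\R^2\to\R^n$ by
\[
\iota_u(\alpha,\beta):=(\alpha,\ \beta,\ \alpha u_1+\beta u_2).
\]

The first lemma compares $F^\pm$ with a convex function of derivatives tangent to tilted strips. It matters that the error is of order $|v|^3$ and not $v^2$. This reflects the identity
\[
(\beta^2-v^2\alpha^2)^2+2v^2\alpha^2(\beta-v\alpha)^2=\beta^4-4v^3\alpha^3\beta+3v^4\alpha^4 .
\]

\begin{lemma}\label{tilt}
There is a constant $C$, depending only on $L$, with the following property. For all $u,c,\lambda$ and $|v|\le1$ there are vectors $\tau_0,\ldots,\tau_q\perp\iota_u(1,v)$ and a continuous convex function $\Phi$ such that, for all $\gamma\in\Gamma$ and $f\in S(\gamma)$, almost everywhere
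\[
F^-(z_f)-C|v|^3\le\Phi(\partial_{\tau_0}Y_f,\ldots,\partial_{\tau_q}Y_f)\le F^+(z_f)+C|v|^3 .
\]
\end{lemma}

\begin{proof}
Put $\tau_0:=e_2-ve_1$ and $\tau_j:=e_{j+2}-u_{1j}e_1-u_{2j}e_2$ for $1\le j\le q$. These vectors are orthogonal to $\iota_u(1,v)$, and
\begin{equation}\label{Lambda}
\Lambda_u(z_f)=\sum_{j=1}^q\partial_{\tau_j}\partial_2t^j .
\end{equation}
Let $\tau':=e_2+ve_1$ and
\[
Q(e,w):=\ip{\partial_e\partial_wf}{\partial_e\partial_wf}+\partial_e\partial_w\,g(e,w).
\]
We have $\partial_{\tau_0}\partial_{\tau'}=\partial_2^2-v^2\partial_1^2$ and $g(\tau_0,\tau')=g_{22}-v^2g_{11}$. Therefore
\[
Q(\tau_0,\tau')=T-v^2\bigl(2\ip{\partial_1^2f}{\partial_2^2f}+\partial_1^2g_{22}+\partial_2^2g_{11}\bigr)+v^4Q(e_1,e_1).
\]
By \eqref{gausseq}, the expression in parentheses equals $2Q(e_2,e_1)$. Since $Q(\tau_0,e_1)=Q(e_2,e_1)+O(|v|)$, we obtain
\begin{equation}\label{cubic}
Q(\tau_0,\tau')+2v^2Q(\tau_0,e_1)=T+O(|v|^3),
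\end{equation}
with a constant depending only on $L$. Define
\begin{align*}
\Phi:=\lambda\Lambda_u(z_f)&+\Bigl(Q(\tau_0,\tau')+2|\partial_{\tau_0}\partial_{\tau'}t-c_2|^2\Bigr)\\
&+2v^2\Bigl(Q(\tau_0,e_1)+|\partial_{\tau_0}\partial_1t-c_1|^2\Bigr).
\end{align*}
The first term is linear in the $\partial_{\tau_j}Y_f$ by \eqref{Lambda}. The other two are convex functions of $\partial_{\tau_0}Y_f$, because the added squares compensate for the timelike terms of $Q$. Furthermore,
\[
\partial_{\tau_0}\partial_{\tau'}t=\theta_2-v^2\partial_1^2t,\qquad\partial_{\tau_0}\partial_1t=\theta_1-v\,\partial_1^2t,\qquad|\partial_1^2t|\le L .
\]
It follows that
\begin{align*}
|\theta_2-c_2|^2-2L^2v^4\le2|\partial_{\tau_0}\partial_{\tau'}t-c_2|^2&\le4|\theta_2-c_2|^2+4L^2v^4,\\
0\le2v^2|\partial_{\tau_0}\partial_1t-c_1|^2&\le4|\theta_1-c_1|^2+4L^2v^4 .
\end{align*}
Together with \eqref{cubic}, these bounds prove the lemma.
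\end{proof}

The Hessian $\nabla^2\gamma$ takes values in $\Sy\otimes\Sy$, where the first factor carries the derivatives. For $A\in\Sy\otimes\Sy$, let $\Omega_\gamma(A)$ be the interior of $\{x\in D:\nabla^2\gamma(x)=A\}$. If this set is non-empty, $f\in S(\gamma)$ and $F\in C(Z)$, we put
\[
P_f(A,F):=\esssup_{\Omega_\gamma(A)}F(z_f).
\]

We next describe the oscillations. Let $\Omega\subseteq D$ be non-empty and open, and let $B=\xi^2\otimes a$ with $\xi\ne0$ and $a\in\Sy$. Let $\omega$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$, and put $\omega_k(x):=\omega(k\,\xi\cdot x)$. Mollifying $\omega$ and integrating twice, we get smooth $1$-periodic functions $\psi_k$ such that $|\psi_k|,|\psi_k'|,|\psi_k''|\le1$ and $\psi_k''=\omega$ outside the $1/k$-neighborhood of $\frac12\Z$. Choose $\chi_k\in C_c^\infty(\Omega)$ with $0\le\chi_k\le1$ that are eventually equal to $1$ on each compact subset of $\Omega$. By exhausting $\Omega$ slowly we arrange $\|\chi_k\|_{C^2}/k\to0$. We call
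\[
\phi_k(x):=k^{-2}\chi_k(x)\,\psi_k(k\,\xi\cdot x)\,a
\]
the \emph{oscillations of type $(\xi,a)$ in $\Omega$}. They have two properties.
\begin{enumerate}[(a)]
\item $\phi_k\to0$ in $C^1$, and the distance from $\nabla^2\phi_k$ to the segment $[-B,B]$ tends to zero uniformly.
\item There are open sets $\Omega_k^\pm\subseteq\Omega\cap\{\omega_k=\pm1\}$ on which $\nabla^2\phi_k=\pm B$, and the measure of $\Omega\setminus(\Omega_k^+\cup\Omega_k^-)$ tends to zero.
\end{enumerate}
Put
\[
\kappa(\xi,a):=\frac{(\xi\cdot e_2)^4}{36L^2}\,\max\bigl\{a(w,w)^2:\ w\perp\xi,\ |w|=1\bigr\}.
\]

\begin{lemma}\label{step}
Let $\gamma\in\Gamma$, let $\Omega\subseteq\Omega_\gamma(A)$ be non-empty and open, and let $\phi_k$ be the oscillations of type $(\xi,a)$ in $\Omega$. Suppose that $\gamma_k\in\Gamma$ and $f_k\in S(\gamma_k)$ converge in $C^1$ to $\gamma$ and $f$, and that $\gamma_k=\gamma+\phi_k$ on $\Omega$. Then, with $B=\xi^2\otimes a$ and for all $u,c,\lambda$,
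\begin{equation}\label{step1}
\liminf_k\frac{P_{f_k}(A+B,F^0)+P_{f_k}(A-B,F^0)}2\ge\esssup_\Omega F^0(z_f)+\kappa(\xi,a).
\end{equation}
If $\xi=\iota_u(1,v)$ with $|v|\le1$, then also
\begin{equation}\label{step2}
\liminf_kP_{f_k}(A+B,F^+)\ge\esssup_\Omega F^-(z_f)-2C|v|^3 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $f\in S(\gamma)$, that $Y_{f_k}\to Y_f$ uniformly, and that $\Omega_k^\pm\subseteq\Omega_{\gamma_k}(A\pm B)$. Inequality \eqref{step2} follows from Lemma~\ref{strips}(II), applied to the sets $\Omega_k^+$ and to the function $\Phi$ of Lemma~\ref{tilt}.

To prove \eqref{step1}, fix a unit vector $w\perp\xi$ and a non-negative $\eta\in C_c^\infty(\Omega)$ with $\int\eta=1$. Put $d_k:=f_k-f$. Subtract \eqref{gausseq} for $f$ from \eqref{gausseq} for $f_k$, with $e=e_2$. By (a) and (b), $\nabla^2\phi_k-\omega_kB\to0$ in $L^1(\Omega)$. As $\xi\cdot w=0$, we obtain, up to an error tending to zero in $L^1(\Omega)$,
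\begin{align*}
-\tfrac12\,\omega_k\,(\xi\cdot e_2)^2a(w,w)={}&\ip{\partial_w^2f_k}{\partial_2^2d_k}+\ip{\partial_w^2d_k}{\partial_2^2f}\\
&-2\ip{\partial_w\partial_2d_k}{\partial_w\partial_2f}-\ip{\partial_w\partial_2d_k}{\partial_w\partial_2d_k}.
\end{align*}
Multiply by $\eta\,\omega_k$ and integrate. The first term on the right contributes at most $L\int\eta\,\|\partial_2^2d_k\|$ in absolute value. The second and third contribute $o(1)$, since $\omega_k\,\partial_w\nabla d_k\to0$ weakly by Lemma~\ref{strips}(I). For the fourth, apply Lemma~\ref{gauss} to $d_k$ and the Hilbert scalar product of $V$. The corresponding field tends to zero uniformly and $\|\partial_w^2d_k\|\le2L$, so
\[
\int\eta\,\|\partial_w\partial_2d_k\|^2\le2L\int\eta\,\|\partial_2^2d_k\|+o(1).
\]
Altogether,
\[
\tfrac12(\xi\cdot e_2)^2\,|a(w,w)|\le3L\int\eta\,\|\partial_2^2d_k\|+o(1).
\]
By the Cauchy--Schwarz inequality and the best choice of $w$,
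\begin{equation}\label{variance}
\liminf_k\int\eta\,\|\partial_2^2d_k\|^2\ge\kappa(\xi,a).
\end{equation}

Now $F^0(z_f)$ is the sum of $\|\partial_2^2f\|^2$ and a linear function of $\partial_2Y_f$. Since $\partial_2Y_{f_k}\to\partial_2Y_f$ weakly,
\[
\int\eta\,F^0(z_{f_k})=\int\eta\,F^0(z_f)+\int\eta\,\|\partial_2^2d_k\|^2+o(1).
\]
On the other hand, $\int_{\Omega_k^\pm}\eta\to\frac12$ and $F^0$ is bounded on $Z$. Hence
\[
\int\eta\,F^0(z_{f_k})\le\tfrac12P_{f_k}(A+B,F^0)+\tfrac12P_{f_k}(A-B,F^0)+o(1).
\]
Combining these relations with \eqref{variance} and taking the supremum over $\eta$ gives \eqref{step1}.
\end{proof}

Fix an open ball $\cB\subset\Sy\otimes\Sy$ about the origin, of radius less than $\rho$, with the following property: for every finite $\cA\subset\cB$ the set
\[
\Gamma_\cA:=\{\gamma\in\Gamma:\ \Omega_\gamma(A)\ne\emptyset\text{ for all }A\in\cA\}
\]
is non-empty. Every sufficiently small ball will do. Indeed, cutting off the quadratic polynomial $\frac12A(x-x_0,x-x_0)$ in a ball of radius at most $1$ about $x_0$ gives a field of $C^2$ norm $O(|A|)$, uniformly in the radius. For different $A\in\cA$ we use disjoint balls in $D$.

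In Lemma~\ref{step}, different oscillations may lead to different limits $f$. The next theorem removes this dependence.

\begin{theorem}\label{family}
Under the assumption of this section, there are non-empty compact sets $E(A)\subseteq Z$, $A\in\cB$, such that $P(A,F):=\max_{E(A)}F$ has the following properties. Let $B=\xi^2\otimes a$ with $\xi\neq0$, and let $A\pm B\in\cB$. Then, for all $u,c,\lambda$,
\begin{equation}\label{gain}
\tfrac12P(A+B,F^0)+\tfrac12P(A-B,F^0)\ge P(A,F^0)+\kappa(\xi,a).
\end{equation}
If $\xi=\iota_u(1,v)$ with $|v|\le1$, then also
\begin{equation}\label{return}
P(A+B,F^+)\ge P(A,F^-)-2C|v|^3 .
\end{equation}
\end{theorem}

\begin{proof}
The non-empty compact subsets of $Z$ form a compact space in the Hausdorff distance, and $E\mapsto\max_EF$ is continuous for $F\in C(Z)$. By Tychonoff's theorem, it suffices to satisfy any finitely many instances of \eqref{gain} and \eqref{return} up to an arbitrarily small error.

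Number these instances by $i=1,\ldots,\nu$, and let $A_i,\xi_i,a_i$ be their data. Let $\cA\subset\cB$ and $\cF\subset C(Z)$ be the finite sets of all tensors and functions that occur in them as arguments of $P$. For $\gamma\in\Gamma_\cA$ and $f\in S(\gamma)$ put
\[
J(f):=\sum_{A\in\cA}\sum_{F\in\cF}P_f(A,F),\qquad J^*:=\sup_{\gamma\in\Gamma_\cA}\ \inf_{f\in S(\gamma)}J(f).
\]
The number $J^*$ is finite. Given $\eps>0$, fix $\gamma\in\Gamma_\cA$ such that
\begin{equation}\label{almost}
J(f)\ge J^*-\eps\qquad\text{for all }f\in S(\gamma).
\end{equation}

For $l\in\N$ and $0\le i\le\nu$ consider the disjoint open sets
\[
\Sigma_{l,i}:=\Bigl\{x:\ lx_1\in\Bigl(\frac i{\nu+1},\frac{i+1}{\nu+1}\Bigr)+\Z\Bigr\}.
\]
We take $l$ so large that each of them meets each $\Omega_\gamma(A)$, $A\in\cA$. For $i\ge1$ let $\phi_{l,i,k}$ be the oscillations of type $(\xi_i,a_i)$ in $\Omega_\gamma(A_i)\cap\Sigma_{l,i}$, and put
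\[
\gamma_{l,k}:=\gamma+\sum_{i=1}^\nu\phi_{l,i,k}.
\]
The supports of the oscillations are disjoint, and $\gamma_{l,k}=\gamma$ on $D\cap\Sigma_{l,0}$. By (a), $\gamma_{l,k}\in\Gamma_\cA$ when $k$ is large, depending on $l$. So there are $f_{l,k}\in S(\gamma_{l,k})$ with $J(f_{l,k})\le J^*+\eps$.

Let first $k\to\infty$ and then $l\to\infty$. Since $\cC$ is compact, after passing to subsequences we have
\[
f_{l,k}\to f_l\to f\quad\text{in }C^1,\qquad P_{f_{l,k}}(A,F)\to P_l(A,F)\to P_\infty(A,F)
\]
for all $A\in\cA$ and $F\in\cF$. Here $f_l,f\in S(\gamma)$. By \eqref{convex} and Lemma~\ref{strips}(II), with $\xi=e_1$ and $\tau_0=e_2$,
\begin{equation}\label{copies}
\liminf_l\ \esssup_{\Omega_\gamma(A)\cap\Sigma_{l,i}}F(z_{f_l})\ge P_f(A,F)\qquad(0\le i\le\nu).
\end{equation}

The set $\Omega_\gamma(A)\cap\Sigma_{l,0}$ lies in $\Omega_{\gamma_{l,k}}(A)$. By lower semicontinuity, $P_l(A,F)$ is at least the essential supremum of $F(z_{f_l})$ on this set. Thus \eqref{copies} for $i=0$ gives $P_\infty\ge P_f$ on $\cA\times\cF$. By \eqref{almost},
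\[
\sum_{A,F}P_\infty(A,F)\le J^*+\eps\le\sum_{A,F}P_f(A,F)+2\eps .
\]
Consequently $P_\infty\le P_f+2\eps$ on $\cA\times\cF$.

For $i\ge1$, apply Lemma~\ref{step} with $\Omega=\Omega_\gamma(A_i)\cap\Sigma_{l,i}$, and then use \eqref{copies}. This shows that the $i$-th inequality holds with $P_\infty$ on its left-hand side and $P_f$ on its right-hand side. Hence it holds for $P_f$ up to the error $2\eps$. Now take for $E(A)$ the essential range of $z_f$ on $\Omega_\gamma(A)$ if $A\in\cA$, and $E(A):=Z$ otherwise.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that the theorem fails, and let $E(A)$ be the sets of Theorem~\ref{family}. In outline, we consider the points of $E(A)$ at which $\Lambda_u$ is maximal. For a suitable $u$ and a suitable three-dimensional family of tensors $A$, the timelike variable $\theta$ has one and the same value at all these points. On this family, \eqref{gain} increases the maximum of $T$, while \eqref{return} leads back to the starting tensor at an arbitrarily small loss. This is impossible.

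\emph{Step 1: a point of differentiability.} Put $h(A,u):=P(A,\Lambda_u)$. This function is Lipschitz in $u$, uniformly in $A$, and bounded for bounded $u$. Divide \eqref{gain} by $\lambda$ and let $\lambda\to\infty$. We see that $h(\,\cdot\,,u)$ is midpoint convex on every segment in $\cB$ whose direction has the form $\xi^2\otimes a$. Being bounded, it is convex on these segments, with slopes bounded on compact subsets of $\cB$. Such directions contain a basis of $\Sy\otimes\Sy$. Hence $h$ is locally Lipschitz on $\cB\times\R^{2q}$, and it is differentiable at some point $(A_0,u^0)$. Let $h_A$ be its differential with respect to $A$ at this point, and let $-c$ be its gradient with respect to $u$.

\emph{Step 2: fixing the timelike variables.} Put $\zeta:=\iota_{u^0}(0,1)$. Let $W\subseteq\Sy$ be spanned by the matrices
\[
e_{j+2}\,\xi^{\mathsf T}+\xi\,e_{j+2}^{\mathsf T}\qquad\bigl(1\le j\le q,\ \xi\in\iota_{u^0}(\R^2)\bigr).
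\]
Then $\dim W\le2q$. The forms $a\in\Sy$ that vanish on $\zeta^\perp$ make up a space of dimension $n$, and
\[
\frac{n(n+1)}2-2q-n=\frac{n^2-5n+8}2>0 .
\]
So we can fix $a\in\Sy$ such that
\begin{equation}\label{choice}
h_A(W\otimes a)=0\qquad\text{and}\qquad a|_{\zeta^\perp}\ne0 .
\end{equation}

For a symmetric $2\times2$ matrix $X$ put $X_u:=\iota_uX\iota_u^{\mathsf T}\in\Sy$. Divide \eqref{return} by $\lambda$ and let $\lambda\to\infty$. This gives $h(A+B,u)\ge h(A,u)$ for $B=\iota_u(1,v)^2\otimes\sigma a$, provided that $\sigma\in\R$, $|v|\le1$ and $A\pm B\in\cB$. Applying this also to $A+B$ and $-B$, we get equality for $A$ near $A_0$ and small $B$. The matrices $(1,v)^2$ with $v\in\{-1,0,1\}$ form a basis of the symmetric $2\times2$ matrices. Hence there is $r>0$ such that $A+X_u\otimes a\in\cB$ and
\begin{equation}\label{invariance}
h(A+X_u\otimes a,\,u)=h(A,u)
\end{equation}
whenever $|A-A_0|$, $|u-u^0|$ and $|X|$ are less than $r$.

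For $|X|<r$ put $A(X):=A_0+X_{u^0}\otimes a$. By \eqref{invariance}, for $u$ near $u^0$,
\begin{equation}\label{chain}
h(A(X),u)=h\bigl(A_0+(X_{u^0}-X_u)\otimes a,\ u\bigr).
\end{equation}
The differential of $u\mapsto X_u$ at $u^0$ takes its values in $W$. By \eqref{choice} and the chain rule, the right-hand side of \eqref{chain} is differentiable at $u^0$ with gradient $-c$, whatever $X$ is.

Let $E_0(X)$ be the set of points of $E(A(X))$ at which $\Lambda_{u^0}$ is maximal. If $(T,s,\theta)\in E_0(X)$, then
\[
h(A(X),u)\ge s-u\cdot\theta=h(A(X),u^0)-(u-u^0)\cdot\theta
\]
for all $u$, with equality at $u^0$. Comparing gradients, we conclude that
\begin{equation}\label{frozen}
\theta=c\quad\text{on }E_0(X),\qquad|X|<r .
\end{equation}

\emph{Step 3: the contradiction.} Put $m(X):=\max_{E_0(X)}T$. By \eqref{chain}, the maximum of $\Lambda_{u^0}$ on $E(A(X))$ equals $h(A_0,u^0)$ for every $X$. Therefore compactness gives, for every $F\in C(Z)$,
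\[
\lim_{\lambda\to\infty}\Bigl(P\bigl(A(X),\lambda\Lambda_{u^0}+F\bigr)-\lambda\,h(A_0,u^0)\Bigr)=\max_{E_0(X)}F .
\]
Fix $0<\delta<r/4$ and put $X^*:=\delta\,(0,1)^2$. Pass to this limit in \eqref{gain} and \eqref{return}, with $u=u^0$ and with $c$ from Step~1. In view of \eqref{frozen} we obtain
\begin{equation}\label{up}
\tfrac12m(X^*)+\tfrac12m(-X^*)\ge m(0)+\kappa(\zeta,\delta a),
\end{equation}
and, for $|v|\le1$, $|X|\le3\delta$ and $|\sigma(1,v)^2|\le\delta$,
\begin{equation}\label{back}
m\bigl(X+\sigma(1,v)^2\bigr)\ge m(X)-2C|v|^3 .
\end{equation}
Here $\kappa(\zeta,\delta a)>0$, by \eqref{choice} and because $\zeta\cdot e_2=1$.

Now observe that
\[
(1,v)^2+(1,-v)^2-2\,(1,0)^2=2v^2\,(0,1)^2 .
\]
Take $v=1/k$ and multiply this identity by $\mp\delta/2$. Each of the three terms on the left then has norm at most $\delta$. So for $|X|\le\delta$ three applications of \eqref{back} give
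\[
m(X\mp k^{-2}X^*)\ge m(X)-4Ck^{-3}.
\]
Starting from $\pm X^*$ and repeating this $k^2$ times, we find $m(0)\ge m(\pm X^*)-4C/k$. For large $k$ this contradicts \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $C^2$ metrics of a given index form an open subset of the space of symmetric $C^2$ tensor fields. The latter is a Baire space in the Whitney topology; see \cite[Chapter~2, \S4]{Hir}. Choose countably many coordinate cubes $D$, with closures inside their charts, such that every non-empty open set contains some $\overline D$.

For such a cube and $R\in\N$, let $G_{D,R}$ be the set of metrics induced on $\overline D$ by a map $f:\overline D\to V$ with $[f]\le R$. This set is closed by Lemma~\ref{compact} and has empty interior by Theorem~\ref{local}. Every pseudo-Euclidean space of index at most $n-2$ is a subspace of $V$. Hence every metric with $q(g)\le n-2$ lies in one of the countably many sets $G_{D,R}$.
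\end{proof}

\begin{proof}[Proof of Theorem~\ref{spacetime}]
By Theorem~\ref{main}, there are Lorentzian $C^2$ metrics $g$ with $q(g)\ge n-1$ arbitrarily close to the Minkowski metric. If $g$ is uniformly close enough, its causal cones lie inside those of a constant metric with a larger speed of light. The hyperplanes of constant time are then Cauchy hypersurfaces, so $g$ is globally hyperbolic.

By the argument that gave \eqref{classical}, a smooth manifold of index $q'$ has local smooth isometric embeddings into some $\R^{N,q'}$. A $C^{1,1}$ isometric immersion into such a manifold would therefore give $q(g)\le q'$. This is impossible for $q'=1$ if $n\ge3$, and for $q'=2$ if $n\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conformal}]
Let a $C^{1,1}$ map $f$ from an open set into $\R^{N,n-3}$ induce $\mu g$, where $\mu>0$. Then $\mu$ is locally Lipschitz. Apply Lemma~\ref{gauss} and expand the derivatives of $\mu g$. With $H:=\nabla^2\mu$, we find that the distribution
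\[
g(w,w)\,H(e,e)-2\,g(e,w)\,H(e,w)+g(e,e)\,H(w,w)
\]
is a locally bounded function for all $e$ and $w$. Since $H$ has order at most one, it may be multiplied by $C^2$ functions. Taking the $g$-trace in $w$ gives $(n-2)H+(\tr_gH)\,g$, and taking the trace again gives $(2n-2)\tr_gH$. So $H$ is locally bounded, and $\mu$ is of class $C^{1,1}$.

Now use the classical lift to the light cone,
\[
\tilde f:=\mu^{-1/2}\Bigl(f,\ \frac{1-\ip ff}2,\ \frac{1+\ip ff}2\Bigr),
\]
where the first new coordinate is spacelike and the second is timelike. The vector in parentheses is null and induces $\mu g$. Hence $\tilde f$ is a $C^{1,1}$ map into $\R^{N+1,n-2}$ that induces $g$. By Theorem~\ref{main}, no such map exists for generic $g$.
\end{proof}

\begin{remark}
The number $n-2$ comes from \eqref{Lambda}. Each timelike component is assigned a direction along which the oscillations are constant, and two directions must remain for Step~3. We have not determined the largest value of $q(g)$ among $C^2$ metrics in dimension $n$. By Theorem~\ref{main} and \eqref{formula}, it lies between $n-1$ and $n(n+3)/2$. In particular, our argument does not decide whether every two-dimensional $C^2$ spacetime immerses locally in a Minkowski space.
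\end{remark}

\end{document}
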